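\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\hs}{\hat\sigma}

\begin{document}

\title{The exact stability threshold for a free boundary problem modeling the growth of necrotic tumors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a free boundary model of a tumor whose necrotic core is the coincidence set of an obstacle problem. Cui proved that its radial stationary solution is stable when the surface tension $\gamma$ exceeds the maximum $\gamma^*$ of a certain infinite sequence, and unstable when $\gamma<\gamma^*$. We show that the maximum is always attained at the second spherical harmonic, which gives a closed formula for $\gamma^*$. We also settle the critical case: the solution is stable modulo translations if and only if $\gamma>\gamma^*$. This holds for general nondecreasing consumption and proliferation rates. We further prove local well-posedness for every smooth initial domain, with no condition on its core. The basin of attraction is open and contains all balls. Its radius about the stationary solution is of exact order $\gamma-\gamma^*$ near the threshold, and for large $\gamma$ it contains any given domain that the Hele-Shaw flow carries to a ball.
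\end{abstract}

\section{Introduction}

A solid tumor fed only through its surface cannot keep its interior alive once it is large. It develops a core of dead cells, and it stops growing when the dissolution of this core balances the proliferation in the living shell. Free boundary models of this process go back to Greenspan \cite{Gr} and to Byrne and Chaplain \cite{BC}. A basic question about them is whether the dormant spherical state survives perturbations of its shape.

In this paper we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\Delta\sigma=f(\sigma),\quad -\Delta p=g(\sigma)&\mbox{in }\Omega(t),\\
\sigma=1,\quad p=\gamma\kappa,\quad V_n=-\partial_np&\mbox{on }\partial\Omega(t),\\
\Omega(0)=\Omega_0.
\end{array}\right.
\end{equation}
Here $\Omega(t)\subset\mathbb R^3$ is the tumor, $\sigma$ the nutrient concentration, $p$ the pressure, and $\gamma>0$ the surface tension coefficient. The outward normal velocity is $V_n$, and the mean curvature $\kappa$ equals $1/a$ on a sphere of radius $a$. Cells die at a nutrient level $\hs\in(0,1)$, and $\{\sigma=\hs\}$ is the necrotic core. We make the following assumptions.
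\begin{itemize}
\item[(A1)] $f=0$ for $\sigma\le\hs$ and $f=f_0$ for $\sigma>\hs$, where $f_0\in C^\infty[\hs,1]$, $f_0>0$ and $f_0'\ge0$.
\item[(A2)] $g=-\nu<0$ for $\sigma\le\hs$ and $g=g_0$ for $\sigma>\hs$, where $g_0\in C^\infty[\hs,1]$, $g_0'\ge0$, $g_0(\hs)\ge-\nu$ and $g_0(1)>0$.
\item[(A3)] There is a radial stationary solution $\Omega=B(0,R)$, $\sigma=s(r)$, whose core has radius $K>0$.
\end{itemize}
We shall see that this radial stationary solution is unique, and that (A3) is automatic if $g_0(\hs)\ge0$. In particular, (A1)--(A3) hold for the model of Cui \cite{Cui}:
\begin{equation}\label{lin}
f_0(\sigma)=\sigma,\qquad g_0(\sigma)=\mu(\sigma-\tilde\sigma)-\nu,\qquad \tilde\sigma=\hs-\nu/\mu>0,\quad\mu>0.
\end{equation}

The radial theory is due to Cui and Friedman \cite{CF} and Cui \cite{Cui06}; see \cite{WXZ} for related nonlinear models. For \eqref{lin}, Cui \cite{Cui} used the Nash--Moser theorem to show that near a ball the core depends smoothly on the tumor surface. He found the value $\gamma_k$ at which the spherical harmonics of degree $k\ge2$ are neutral, and proved asymptotic stability modulo translations for $\gamma>\max_k\gamma_k$ and instability for $\gamma<\max_k\gamma_k$. Wu \cite{Wu} proved an analogue for flat tumors. The theorem of \cite{Cui} does not identify the maximizing mode, does not cover the critical value, and concerns only domains close to the stationary one.

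For other necrotic models, Hao et al.\ \cite{Hao} obtained an ordered sequence of bifurcation values, and Song, Hu and Wang \cite{SHW} proved such an ordering for high modes. Without necrosis, the threshold theorem for general rates is due to Cui and Escher \cite{CE}. In that case, for linear rates, Friedman and Hu \cite{FH} showed that the first symmetry-breaking bifurcation is transcritical, whereas in the plane it is a pitchfork \cite{ZS}.

To state our results, fix $0<\alpha<1$ and let $\mathfrak M$ be the space of bounded domains with boundary of little H\"older class $h^{3+\alpha}$. Its topology and the class of solutions are specified in Subsection 2.1.

\begin{theorem}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. For every $\gamma>0$ and every $\Omega_0\in\mathfrak M$, problem \eqref{P} has a unique maximal solution. The solutions form a continuous local semiflow on $\mathfrak M$.
\end{theorem}

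Nothing is assumed about the core. It may be singular, change its topology, appear or disappear.

From now on we also assume (A3). Let $m$ be the derivative of the nondecreasing function $g(s(r))$, that is, the nonzero nonnegative measure on $[K,R)$ given by
\[
dm=(g_0(\hs)+\nu)\,\delta_K+g_0'(s)s'\,dr .
\]
Let $\xi$ be the bounded solution of $(r^2s'^2\xi')'=4s'^2\xi$ on $(K,R]$ with $\xi(R)=1$, and put
\begin{equation}\label{gs}
\gamma^*=\frac14\int r^3\Big(1-\frac rR\,\xi(r)\Big)\,dm(r)>0 .
\end{equation}
We use polar coordinates $x=r\omega$, and write $\Omega_\rho=\{r<\rho(\omega)\}$ and $P(\omega)=\frac12(3\omega_3^2-1)$. We call $B(0,R)$ \emph{stable modulo translations} if, for each neighborhood in $\mathfrak M$ of the set of balls of radius $R$, all solutions starting close enough to $B(0,R)$ are global and stay in that neighborhood.

\begin{theorem}\label{T2}
The neutral values satisfy $2\gamma_2>3\gamma_3>4\gamma_4>\cdots>0$, and $\gamma_2=\gamma^*$. The ball $B(0,R)$ is stable modulo translations if and only if $\gamma>\gamma^*$. Moreover:
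\begin{enumerate}
\item[(1)] If $\gamma>\gamma^*$, every solution starting near $B(0,R)$ converges exponentially in $h^{3+\alpha}$ to a ball of radius $R$.
\item[(2)] If $\gamma=\gamma^*$, there are constants $\delta>0$ and $c>8\gamma^*/(7R^4)$ with the following property. For all small $\varepsilon>0$, the boundary of the solution starting from $\Omega_{R+\varepsilon P}$ is at Hausdorff distance at least $\delta/2$ from every sphere at some time
\[
T_\varepsilon=\frac1{c\,\varepsilon}+O\Big(\log\frac1\varepsilon\Big).
\]
\end{enumerate}
\end{theorem}

Let $\mathcal B_\gamma$ be the set of $\Omega_0\in\mathfrak M$ whose solution is global and converges in $\mathfrak M$ to a ball of radius $R$. Let $\mathcal H$ be the set of $\Omega_0\in\mathfrak M$ whose Hele-Shaw flow, namely \eqref{P} with $g\equiv0$ and $\gamma=1$, is global and converges in $\mathfrak M$ to a ball of any radius.

\begin{theorem}\label{T3}
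\begin{enumerate}
\item[(1)] For every $\gamma>\gamma^*$, the set $\mathcal B_\gamma$ is open and contains all balls.
\item[(2)] There is a smooth branch of stationary solutions, non-radial for $\varepsilon\neq0$,
\[
\rho=R+\varepsilon P+O(\varepsilon^2),\qquad \gamma=\gamma^*+\tfrac14cR^3\varepsilon+O(\varepsilon^2).
\]
Let $d(\gamma)$ be the supremum of all $d$ such that $\|\rho-R\|_{h^{3+\alpha}}<d$ implies $\Omega_\rho\in\mathcal B_\gamma$. Then, for small $\gamma-\gamma^*>0$,
\[
C^{-1}(\gamma-\gamma^*)\le d(\gamma)\le C(\gamma-\gamma^*).
\]
\item[(3)] Every $\Omega_0\in\mathcal H$ has a neighborhood that is contained in $\mathcal B_\gamma$ for all sufficiently large $\gamma$.
\end{enumerate}
\end{theorem}

\emph{Remark 1.} For \eqref{lin} the threshold is an elementary function of $R$ and $K$. Let $\chi$ be the linear combination of $e^{\pm r}(r^2\mp3r+3)/r^3$ with $\chi(K)=0$ and $\chi(R)=1$. Then $\xi=s'(R)\chi/s'$, $dm=\nu\delta_K+\mu s'dr$ and $r^4\chi=(r^4\chi'-2r^3\chi)'$. Together with \eqref{bal} below, this gives
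\[
\gamma^*=\frac\mu4\left[(1-\hs)R^3-s'(R)\Big(R^3\chi'(R)-2R^2-\frac{\tilde\sigma K^4}{\hs R}\chi'(K)\Big)\right].
\]

\emph{Remark 2.} One might hope that $\gamma>\gamma^*$ implies global attraction. Theorem \ref{T3}(2) shows that this is false, even among convex domains, when $\gamma$ is slightly above $\gamma^*$. We do not determine the whole basin, and we do not treat non-monotone $g$ or dormant states without a core.

\medskip
The paper is organized as follows. In Section 2 we prove Theorem \ref{T1} and show that near $B(0,R)$ the level surfaces of $\sigma$ depend analytically on the domain. In Section 3 we expand the velocity to second order and prove Theorem \ref{T2}. The main step is Lemma \ref{sign}, which gives the sign of the quadratic term for all admissible $f$ and $g$. Section 4 contains the proof of Theorem \ref{T3}.

\section{The proof of Theorem \ref{T1}}

\subsection{Review of the Hele-Shaw operator}

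Fix $\beta\in(\alpha,1)$. Locally, elements of $\mathfrak M$ are described by the height $\rho$ of their boundary, as a normal graph over a smooth closed surface $\Sigma$. Put
\[
X=h^\alpha(\Sigma),\qquad X_1=h^{2+\beta}(\Sigma),\qquad X_0=h^{3+\alpha}(\Sigma),
\]
and $\mathbb E_T=C([0,T],X_0)\cap C^1([0,T],X)$. An unlabelled norm is that of $X_0$, which also defines the topology of $\mathfrak M$. A solution is a curve in $\mathfrak M$ whose height function is, locally in time, of class $\mathbb E_T$. Near balls we take for $\rho$ the radial function on $\Sp$, which differs from the height by a constant.

Write $p=\gamma\pi_1+\pi_0$, where $\pi_1$ is the harmonic extension of $\kappa$ and
\begin{equation}\label{ell}
\Delta\sigma=f(\sigma),\quad-\Delta\pi_0=g(\sigma)\ \mbox{ in }\Omega,\qquad \sigma=1,\quad\pi_0=0\ \mbox{ on }\partial\Omega .
\end{equation}
Then \eqref{P} takes the form
\begin{equation}\label{ev}
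\rho'=G(\rho):=\gamma F(\rho)+F_0(\rho).
\end{equation}
Here $F$ and $F_0$ are $-\partial_n\pi_1$ and $-\partial_n\pi_0$, multiplied by the geometric factor that converts $V_n$ into $\rho'$.

We use two known facts. First, by Escher and Simonett \cite{ES}, on the open set $U\subset X_1$ of height functions with small supremum norm,
\[
F(\rho)=-Q(\rho)\rho+Q_0(\rho),\qquad Q\in C^\infty(U,L(X_0,X)),\quad Q_0\in C^\infty(U,X).
\]
Moreover, $-Q(\rho)$ generates an analytic semigroup on $h^{\alpha'}$ with domain $h^{3+\alpha'}$ for each $\alpha'\in(0,\beta)$.

Second, by the theorem of Da Prato and Grisvard \cite{DG} (see also \cite{Lu}), $L=-Q(\rho)$ therefore has \emph{maximal regularity}. This means that for $v_0\in X_0$ and $k\in C([0,T],X)$, the problem $v'=Lv+k$, $v(0)=v_0$ has a unique solution in $\mathbb E_T$, and
\begin{equation}\label{MR}
\|v\|_{\mathbb E_T}\le C\Big(\|v_0\|+\sup_{[0,T]}\|k\|_X\Big),
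\end{equation}
uniformly for bounded $T$. The property persists when one adds to $L$ an element of $L(X_1,X)$ or a small element of $L(X_0,X)$. On a spectral subspace where $L$ has negative spectral bound, $C$ is independent of $T$.

\subsection{The proof of Theorem \ref{T1}}

Since $f$ is nondecreasing, the nutrient equation satisfies the comparison principle. It has a unique solution $\sigma\in\bigcap_{q<\infty}W^{2,q}(\Omega)$, and $\hs\le\sigma\le1$. For existence, replace the jump of $f$ by a linear ramp on $[\hs,\hs+\delta]$ and let $\delta\to0$, using the uniform $W^{2,q}$ bounds. The limit solves the equation where $\sigma>\hs$, and both sides vanish almost everywhere on $\{\sigma=\hs\}$.

The next lemma uses the classical $L^1$ estimate for monotone semilinear equations \cite{BS} in place of any regularity of the core.

\begin{lemma}\label{lip}
The map $F_0:U\to C^\beta(\Sigma)\subset X$ is locally Lipschitz.
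\end{lemma}

\begin{proof}
Fix $\rho_0\in U$, let $\rho_1,\rho_2$ be close to it, and put $d=\|\rho_1-\rho_2\|_{X_1}$. Denote the corresponding domains by $\Omega^i$, and the solutions of \eqref{ell} by $(\sigma^i,\pi^i)$. As $f$ and $g$ are bounded, these solutions are uniformly bounded in $W^{2,q}$. In particular $|\nabla\sigma^i|\le C$, so $\sigma^i>\hs$ within a fixed distance of $\partial\Omega^i$.

We can therefore choose a thin inner collar $N$ of $\partial\Omega^0$ and diffeomorphisms $\Theta_i:\overline{\Omega^0}\to\overline{\Omega^i}$ with the following properties:
\begin{itemize}
\item $\Theta_i$ is the identity on $\Omega'=\Omega^0\setminus N$;
\item $\|\Theta_1-\Theta_2\|_{C^{2+\beta}}\le Cd$;
\item $\sigma^i\circ\Theta_i>\hs$ in $N$.
\end{itemize}
Fix a cutoff $\zeta\ge0$, equal to $1$ on $\Omega'$ and compactly supported in all these domains.

On $\partial(\Omega^1\cap\Omega^2)$ we have $|\sigma^1-\sigma^2|\le Cd$. By the maximum principle the same holds inside. Kato's inequality and the monotonicity of $f$ give $\Delta|\sigma^1-\sigma^2|\ge|f(\sigma^1)-f(\sigma^2)|$. Hence
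\[
\int_{\Omega'}|f(\sigma^1)-f(\sigma^2)|\le\int|\sigma^1-\sigma^2|\,\Delta\zeta\le Cd .
\]
Because $f_0(\hs)>0$, we have $|g(a)-g(b)|\le C(|a-b|+|f(a)-f(b)|)$ for $a,b\in[\hs,1]$. Thus $g(\sigma^1\circ\Theta_1)-g(\sigma^2\circ\Theta_2)$ is $O(d)$ in $L^1(\Omega')$. It is also $O(d)$ in $L^\infty(N)$, since only the smooth branch $g_0$ occurs there.

Let $v_i=\pi^i\circ\Theta_i$, and let $\Delta_i$ be the Laplacian pulled back by $\Theta_i$. Since $\|(\Delta_1-\Delta_2)v_2\|_{L^q}\le Cd$, we obtain
\[
-\Delta_1(v_1-v_2)=k_1+k_2,\qquad \operatorname{supp}k_1\subset\Omega',\qquad\|k_1\|_{L^1}+\|k_2\|_{L^q}\le Cd,
\]
with zero boundary values. Transport this equation to $\Omega^1$. The part of the solution due to $k_2$ is $O(d)$ in $W^{2,q}\subset C^{1+\beta}$, for $q$ large. The part due to $k_1$ is the Newtonian potential of $k_1$ minus the harmonic function with the same boundary values. All derivatives of the potential are $O(d)$ near $\partial\Omega^1$, so the harmonic function is $O(d)$ in $C^{2+\beta}$.

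Consequently $\nabla(v_1-v_2)=O(d)$ in $C^\beta(\partial\Omega^0)$. Finally, $F_0(\rho_i)$ is linear in $\nabla v_i|_{\partial\Omega^0}$, with coefficients that are Lipschitz functions of $\rho_i$ with values in $C^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Rescale time and put $\epsilon=1/\gamma$, so that
\begin{equation}\label{resc}
\rho'=F(\rho)+\epsilon F_0(\rho).
\end{equation}
We allow $\epsilon=0$. Given $\rho_0\in U\cap X_0$, write \eqref{resc} as $\rho'+Q(\rho_0)\rho=N(\rho)$, where
\[
N(\rho)=(Q(\rho_0)-Q(\rho))\rho+Q_0(\rho)+\epsilon F_0(\rho).
\]
Lemma \ref{lip} and interpolation show that, on the $X_0$-ball of radius $2\delta$ about $\rho_0$,
\begin{align*}
\|N(\rho_1)-N(\rho_2)\|_X&\le C\delta\|\rho_1-\rho_2\|+C\|\rho_1-\rho_2\|_{X_1}\\
&\le2C\delta\|\rho_1-\rho_2\|+C_\delta\|\rho_1-\rho_2\|_X .
\end{align*}
For two curves with the same initial value, $\sup\|\rho_1-\rho_2\|_X\le T\|\rho_1-\rho_2\|_{\mathbb E_T}$.

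Let $\rho^*$ solve the linear equation with right side $N(\rho_0)$ and an initial value close to $\rho_0$. Choose first $\delta$ and then $T$ small. By \eqref{MR}, the usual iteration is a contraction on the $\delta$-ball about $\rho^*$ in $\mathbb E_T$, among curves with this initial value. It maps this ball into itself, since $N(\rho^*(t))-N(\rho_0)$ is small for small $t$.

The time $T$ is locally uniform in the initial value and in $\epsilon\ge0$, and the fixed point is continuous in both. The same estimate gives uniqueness. Continuation yields the maximal solution, and continuous dependence on $(\Omega_0,\epsilon)$ on compact subintervals of its existence interval.
\end{proof}

\subsection{Analyticity near the stationary solution}

The profile $s$ is smooth on $[K,R]$ and satisfies
\begin{equation}\label{s}
s''+\frac2rs'=f_0(s),\qquad s'(K)=0,\qquad s''(K)>0,\qquad s'>0\ \mbox{ on }(K,R].
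\end{equation}
The vanishing of $s'(K)$ is the reason for the Nash--Moser argument in \cite{Cui}. We avoid that argument by straightening all level surfaces of $\sigma$ at once. Hodograph transformations for free boundaries go back to \cite{KN}, and are combined with the implicit function theorem in, for example, \cite{KRS}.

Let $D=\{K<r<R\}$, and consider the Banach space
\[
W=\{w\in C^{1+\beta}(\overline D):\ s'w\in C^{2+\beta}(\overline D)\}.
\]

\begin{lemma}\label{an}
There is an analytic map $\rho\mapsto w\in W$, defined near the constant $R$ in $C^{2+\beta}(\Sp)$ and vanishing at $\rho\equiv R$, with the following property. The function $\varphi=r+w$ satisfies $\varphi(R,\cdot)=\rho$, and the nutrient in $\Omega_\rho$ is given by
\[
\sigma(\varphi(r,\omega)\omega)=s(r)\ \ (K\le r\le R),\qquad \sigma=\hs\ \mbox{ for }|x|\le\varphi(K,\omega).
\]
Moreover, $F_0$ is analytic near $R$ with values in $C^\beta(\Sp)$.
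\end{lemma}

\begin{proof}
For small $w\in W$, define $\sigma$ by these formulas. The chain rule and \eqref{s} show that $-\varphi_r(\Delta\sigma-f_0(\sigma))$, evaluated at $\varphi(r,\omega)\omega$, equals
\begin{align}
\mathcal N(w)={}&\Big(1+\frac{|\nabla_\omega\varphi|^2}{\varphi^2}\Big)\Big(\frac{s'\varphi_{rr}}{\varphi_r^2}-\frac{s''}{\varphi_r}\Big)+\Big(s''+\frac{2s'}r\Big)\varphi_r\notag\\
&+s'\Big(\frac{\Delta_\omega\varphi}{\varphi^2}-\frac2\varphi-\frac{2\nabla_\omega\varphi\cdot\nabla_\omega\varphi_r}{\varphi^2\varphi_r}\Big).\label{N}
\end{align}
Second derivatives of $w$ occur linearly, and only multiplied by $s'$. By the Leibniz rule, $w\mapsto s'D^2w$ is bounded from $W$ to $C^\beta(\overline D)$. So $\mathcal N$ is analytic from a neighborhood of $0$ in $W$ to $C^\beta(\overline D)$, and $\mathcal N(0)=0$. Using the derivative of \eqref{s}, we find
\begin{equation}\label{N1}
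\mathcal N'(0)w=s'\Big[w_{rr}+\Big(\frac{2s''}{s'}+\frac2r\Big)w_r+\frac{(\Delta_\omega+2)w}{r^2}\Big]=\big(\Delta-f_0'(s)\big)(s'w).
\end{equation}
The map $w\mapsto u=s'w$ is an isomorphism of $W$ onto $\{u\in C^{2+\beta}(\overline D):u|_{r=K}=0\}$. Indeed, $s'/(r-K)$ is smooth and positive, and
\[
\frac{u}{r-K}=\int_0^1u_r(K+t(r-K),\omega)\,dt\in C^{1+\beta}(\overline D).
\]
Since $f_0'\ge0$, Schauder theory shows that $w\mapsto(\mathcal N'(0)w,w|_{r=R})$ is an isomorphism of $W$ onto $C^\beta(\overline D)\times C^{2+\beta}(\Sp)$. The analytic implicit function theorem now solves $\mathcal N(w)=0$, $w|_{r=R}=\rho-R$. The resulting $\sigma$ is $C^1$ across the inner surface because $s'(K)=0$, and its second derivatives are bounded. It is therefore the unique solution of the nutrient problem.

Extend $w$, by a bounded linear operator, to a function in $C^{1+\beta}(\overline{B(0,R)})$ that vanishes near $0$. Put $\Theta(r\omega)=(r+w)\omega$ and $J=\det D\Theta$. Then $g(\sigma\circ\Theta)=g(s(r))$ does not depend on $\rho$, and $v=\pi_0\circ\Theta$ solves
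\[
-\operatorname{div}\big(J\,D\Theta^{-1}D\Theta^{-T}\nabla v\big)=J\,g(s),\qquad v|_{r=R}=0 .
\]
The coefficients in $C^\beta$ and the right side in $L^\infty$ are analytic in $\rho$. The $C^{1+\beta}$ theory for divergence equations \cite[Theorems 8.33, 8.34]{GT} and a Neumann series show that $v\in C^{1+\beta}$ is analytic in $\rho$. Hence so is $F_0$.
\end{proof}

\section{The proof of Theorem \ref{T2}}

By Lemma \ref{an}, $G$ is smooth from a neighborhood of $R$ in $X_0$ to $X$. The operator $L=G'(R)$ has maximal regularity, since it differs from a positive multiple of $-Q$ by an element of $L(X_1,X)$. We compute the expansion of $G$ from harmonic moments, a device familiar from Hele-Shaw flows \cite{Ri}.

\begin{lemma}\label{mom}
Let $Y$ be a spherical harmonic of degree $k$, and let $h=r^kY$. For $\rho$ near $R$,
\begin{align}
\int_{\Sp}\rho^{k+2}Y\,G(\rho)\,d\omega={}&\frac1{k+3}\iint Y\Big[\frac{r^3}{R^3}\rho^{k+3}-\varphi^{k+3}\Big]d\omega\,dm(r)\notag\\
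&-\gamma\int_{\partial\Omega_\rho}\Big(\kappa-\frac1R\Big)\partial_nh\,dS.\label{M}
\end{align}
\end{lemma}

\begin{proof}
We have $V_n\,dS=\rho^2G(\rho)\,d\omega$. By Green's formula, the left side equals $\int_{\Omega_\rho}hg(\sigma)-\gamma\int\kappa\,\partial_nh\,dS$. Also $\int\partial_nh\,dS=0$. By Lemma \ref{an},
\[
g(\sigma(x))=g(1)-\int\mathbf 1_{\{|x|<\varphi(r,\omega)\}}\,dm(r)\quad\mbox{a.e. in }\Omega_\rho.
\]
Hence
\[
(k+3)\int_{\Omega_\rho}hg(\sigma)=\int_{\Sp}Y\Big[g(1)\rho^{k+3}-\int\varphi^{k+3}dm\Big]d\omega.
\]
The stationary ball has zero total growth, so the case $k=0$, $\rho=R$ gives
\begin{equation}\label{bal}
g(1)R^3=\int r^3\,dm .
\end{equation}
Substituting this for $g(1)$ proves \eqref{M}.
\end{proof}

We also need the standard expansion of the mean curvature of $r=R+y(\omega)$:
\begin{equation}\label{curv}
\kappa=\frac1R-\frac{2y+\Delta_\omega y}{2R^2}+\frac{y^2+y\Delta_\omega y}{R^3}+O(\|y\|_{C^2}^3).
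\end{equation}

Put $\ell_k=(k-1)(k+2)$. For $\rho=R+\varepsilon Y$, equation \eqref{N1} gives $w=\varepsilon\xi_k(r)Y+O(\varepsilon^2)$, where $\xi_k$ is smooth on $[K,R]$ and
\begin{equation}\label{xi}
(r^2s'^2\xi_k')'=\ell_ks'^2\xi_k,\qquad\xi_k(R)=1.
\end{equation}
The function $s'\xi_k$ vanishes at $K$, is positive at $R$, and solves
\[
u''+\frac2ru'=\Big(\frac{k(k+1)}{r^2}+f_0'(s)\Big)u.
\]
The maximum principle and Hopf's lemma give $\xi_k>0$ on $[K,R]$. Integrating \eqref{xi}, we get
\begin{equation}\label{xi2}
r^2s'(r)^2\xi_k'(r)=\ell_k\int_K^rs'^2\xi_k\,dt .
\end{equation}
So $\xi_0$ is decreasing, $\xi_1\equiv1$, and $\xi_k$ is increasing for $k\ge2$. Note that $\xi_2=\xi$.

\begin{lemma}\label{spec}
On spherical harmonics of degree $k$, the operator $L$ is multiplication by
\[
a_k=\frac1{R^3}\Big(b_k-\frac\gamma2k\ell_k\Big),\qquad b_k=\int r^3\Big[1-\Big(\frac rR\Big)^{k-1}\xi_k\Big]dm,
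\]
and these numbers form its spectrum. We have $a_0<0$ and $a_1=0$. For $k\ge2$, the neutral values $\gamma_k=2b_k/(k\ell_k)$ are positive, and $k\gamma_k$ is strictly decreasing.
\end{lemma}

\begin{proof}
Since $L$ commutes with rotations, it is a scalar on the harmonics of each degree. Take $\rho=R+\varepsilon Y$ in \eqref{M}. By \eqref{curv}, the terms of order $\varepsilon$ give
\[
R^{k+2}a_k=\int\big(r^3R^{k-1}-r^{k+2}\xi_k\big)\,dm-\frac\gamma2k\ell_kR^{k-1}.
\]
The resolvent of $L$ is compact and the harmonics are complete, so there is no other spectrum. The signs of $b_k$ follow from the monotonicity of $\xi_k$.

Let $j>k\ge2$. By \eqref{xi},
\[
\big(r^2s'^2(\xi_j'\xi_k-\xi_j\xi_k')\big)'=(\ell_j-\ell_k)s'^2\xi_j\xi_k\ge0.
\]
Thus $\xi_j/\xi_k$ increases, that is, $\xi_j(t)/\xi_j(r)\le\xi_k(t)/\xi_k(r)$ for $t\le r$. Then \eqref{xi2} gives $\xi_j'/(\ell_j\xi_j)\le\xi_k'/(\ell_k\xi_k)$. Now
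\[
\Big(\frac rR\Big)^{k-1}\xi_k=e^{-\ell_kI_k(r)},\qquad I_k(r)=\int_r^R\Big(\frac1{(k+2)t}+\frac{\xi_k'}{\ell_k\xi_k}\Big)dt,
\]
and we have just shown that $0<I_j<I_k$ on $[K,R)$. Therefore
\[
\frac{k\gamma_k}2=\frac{b_k}{\ell_k}=\int r^3\int_0^{I_k(r)}e^{-\ell_kt}\,dt\,dm(r)
\]
is strictly decreasing in $k$.
\end{proof}

In particular, $\max_k\gamma_k=\gamma_2=\gamma^*$ and $a_2=-4(\gamma-\gamma^*)/R^3$.

We turn to the quadratic term. For $\rho=R+\varepsilon P$, write
\[
w=\varepsilon\xi P+\varepsilon^2w_2+O(\varepsilon^3)\ \mbox{ in }W,\qquad \int_{\Sp}w_2P\,d\omega=\eta(r)\int_{\Sp}P^3d\omega .
\]
Then $\eta\in C^1[K,R]\cap C^2(K,R]$ and $\eta(R)=0$. We shall use the identities
\begin{equation}\label{PP}
\int_{\Sp}P^3=\frac27\int_{\Sp}P^2,\qquad\int_{\Sp}P|\nabla_\omega P|^2=3\int_{\Sp}P^3 .
\end{equation}

\begin{lemma}\label{sign}
We have $\eta\le0$ on $[K,R]$.
\end{lemma}

\begin{proof}
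Put $A=rs''/s'$ and $q=r\xi'/\xi\ge0$ on $(K,R]$. Equation \eqref{xi} with $k=2$ becomes
\begin{equation}\label{ric}
\frac{r^2\xi''}{\xi}=4-2(1+A)q,\qquad rq'=4-q-q^2-2Aq .
\end{equation}

Step 1: $q\le1$. Since $f_0(s(r))$ is nondecreasing,
\[
r^2s'=\int_K^rt^2f_0(s)\,dt\le\frac{r^3}3f_0(s(r)).
\]
By \eqref{s}, this means that $A\ge1$. By \eqref{xi},
\[
\big(r^2s'^2(\xi-r\xi')\big)'=2rs'^2(A-1)\xi\ge0 .
\]
The bracket vanishes at $K$, so $r\xi'\le\xi$.

Step 2: the equation for $\eta$. By \eqref{N}, the quadratic part of $\mathcal N(w)/s'$ is
\[
-2w_rw_{rr}-\frac Ar\Big(w_r^2+\frac{|\nabla_\omega w|^2}{r^2}\Big)-\frac{2w^2+2w\Delta_\omega w}{r^3}-\frac{2\nabla_\omega w\cdot\nabla_\omega w_r}{r^2}.
\]
Take the terms of order $\varepsilon^2$ in $\mathcal N(w)=0$, multiply by $P$, and integrate over $\Sp$. Using \eqref{PP} and then \eqref{ric}, we obtain
\begin{align*}
\eta''+\frac{2(1+A)}r\eta'-\frac4{r^2}\eta&=2\xi'\xi''+\frac Ar\Big(\xi'^2+\frac{3\xi^2}{r^2}\Big)-\frac{10\xi^2}{r^3}+\frac{6\xi\xi'}{r^2}\\
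&=\frac{\xi^2}{r^3}(1-q)\big[3A(1+q)+4q-10\big].
\end{align*}
Since $\xi$ solves the homogeneous equation, the bounded function $Z=r^2(\eta/\xi)'/\xi$ satisfies
\begin{equation}\label{Z}
rZ'+(2A+3q)Z=(1-q)\big[3A(1+q)+4q-10\big].
\end{equation}

Step 3: a barrier. The right side of \eqref{Z} need not have a sign. However, the function $Z_0=\frac32(1-q)^2$ produces exactly the same terms in $A$. Indeed, \eqref{ric} gives
\[
rZ_0'+(2A+3q)Z_0=(1-q)\Big[3A(1+q)-12+\frac{15}2q-\frac32q^2\Big].
\]
Subtract this from \eqref{Z} and multiply by $s'^2\xi^3/r$. By Step 1,
\[
\big(s'^2\xi^3(Z-Z_0)\big)'=\frac{s'^2\xi^3}{2r}(1-q)^2(4-3q)\ge0.
\]
The bracket tends to $0$ as $r\downarrow K$, so $Z\ge Z_0\ge0$. Thus $\eta/\xi$ is nondecreasing. It vanishes at $R$, which proves the lemma.
\end{proof}

\begin{lemma}\label{quad}
Let $\gamma=\gamma^*$. The coefficient of $P$ in $G(R+\varepsilon P)$ is $c\,\varepsilon^2+O(\varepsilon^3)$, where
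\[
c=\frac2{7R^4}\Big[4\gamma^*+\int r^3\big(2-2\xi^2-r\eta\big)\,dm\Big]>\frac{8\gamma^*}{7R^4}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{M} with $Y=P$ and $\rho=R+\varepsilon P$. Since $LP=0$, we have $G(\rho)=O(\varepsilon^2)$. So the coefficient of $\varepsilon^2$ on the left is $cR^4\int P^2$. In the double integral this coefficient is
\[
\int r^3(2-2\xi^2-r\eta)\,dm\cdot\int P^3.
\]
For the surface integral, \eqref{curv} gives
\[
\kappa-\frac1R=\frac{2\varepsilon P}{R^2}-\frac{5\varepsilon^2P^2}{R^3}+O(\varepsilon^3),
\]
while
\begin{align*}
\partial_nh\,dS&=\rho^2(2\rho P-\nabla_\omega\rho\cdot\nabla_\omega P)\,d\omega\\
&=\big[2R^3P+\varepsilon R^2(6P^2-|\nabla_\omega P|^2)+O(\varepsilon^2)\big]d\omega .
\end{align*}
By \eqref{PP}, the coefficient of $\varepsilon^2$ in that integral is $(12-6-10)\int P^3=-4\int P^3$. This proves the formula for $c$. The inequality follows from Lemma \ref{sign} and from $0<\xi<1$ on $[K,R)$.
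\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The assertions about $\gamma_k$ are contained in Lemma \ref{spec}. Let $\Pi_k$ be the projection onto the harmonics of degree $k$. For $|z|<a$, the ball $B(z,a)$ has radial function
\[
b(z,a)=z\cdot\omega+\sqrt{a^2-|z|^2+(z\cdot\omega)^2}.
\]
The square root is even in $\omega$, so $\Pi_1b(z,a)=z\cdot\omega$. Solutions can be continued as long as they stay in a small $X_0$-neighborhood of $R$, because the local existence time is uniform there.

\emph{Case $\gamma>\gamma^*$.} We use the standard argument for a manifold of equilibria (cf.\ \cite{PSZ}), and keep track of the constants. Put $\lambda=\frac12\min_{k\ne1}|a_k|>0$. On $\ker\Pi_1$, solutions of $v'=Lv+k$ satisfy
\begin{equation}\label{w}
\sup_{[0,T]}e^{\lambda t}\|v\|\le C\Big(\|v(0)\|+\frac1\lambda\sup_{[0,T]}e^{\lambda t}\|k\|_X\Big)
\end{equation}
with $C$ independent of $T$. This constant stays bounded as $\gamma\downarrow\gamma^*$. Indeed, then $\lambda=|a_2|/2$, and on the range of $\Pi_2$ the estimate is elementary. On $\ker(\Pi_1+\Pi_2)$ the spectral bound is negative at $\gamma^*$, so \eqref{MR} holds for $L+\lambda$ uniformly in $T$ and in $\gamma$ near $\gamma^*$.

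Write $\rho=b(z,R)+v$ with $z\cdot\omega=\Pi_1\rho$, so that $\Pi_1v=0$. Since $G(b(z,R))=0$, we have $G(\rho)=Lv+N$ with $\|N\|_X\le C(|z|+\|v\|)\|v\|$. The equation becomes
\[
z'\cdot\omega=\Pi_1N,\qquad v'=Lv+N-\partial_zb(z,R)z'.
\]
Suppose that $|z|+e^{\lambda t}\|v\|\le\delta$ on $[0,T]$, with $\delta$ small. Then $\|N\|_X\le C\delta^2e^{-\lambda t}$. Integrating the first equation and applying \eqref{w} to the second, we get
\begin{equation}\label{boot}
|z|+e^{\lambda t}\|v\|\le C_1\big(\|\rho(0)-R\|+\delta^2/\lambda\big)\quad\mbox{on }[0,T].
\end{equation}
If $\delta\le\lambda/(4C_1)$ and $\|\rho(0)-R\|\le\delta/(4C_1)$, the right side is at most $\delta/2$. By continuity, the solution is global and the bound holds for all time. Hence $v\to0$ and $z$ converges, both exponentially. This proves stability and assertion (1).

\emph{Case $\gamma<\gamma^*$.} By uniqueness, the flow preserves the subspace of axisymmetric even functions, whose harmonics are the Legendre polynomials of even degree in $\omega_3$. In this subspace $L$ has the eigenvalue $a_2>0$, and only finitely many positive eigenvalues. By the principle of linearized instability \cite[Theorem 9.1.3]{Lu}, there is a nonconstant solution in the subspace that tends to $R$ as $t\to-\infty$. An even function other than the constant $R$ does not describe a ball of radius $R$. So $B(0,R)$ is not stable modulo translations.

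\emph{Case $\gamma=\gamma^*$.} We work in the same subspace. Write $\rho=R+xP+y$ with $\Pi_2y=0$, and take $x(0)=\varepsilon>0$, $y(0)=0$. On the space containing $y$, the spectrum of $L$ is $\{a_0,a_4,a_6,\dots\}$, which is negative by Lemma \ref{spec}. So, as long as $\rho$ stays near $R$, estimate \eqref{MR} and Lemma \ref{quad} give
\begin{gather}
\sup_{[0,t]}\|y\|\le M\sup_{[0,t]}\big(x^2+\|y\|^2\big),\label{y}\\
x'=cx^2+O\big(|x|^3+|x|\,\|y\|+\|y\|^2\big),\label{x}
\end{gather}
with $M$ independent of $t$.

Fix a small $\delta>0$, and let $0<\varepsilon<\delta$. Let $[0,T_\varepsilon)$ be the maximal interval on which the solution exists and
\[
x<\delta,\qquad x'>0,\qquad\|y\|<3Mx^2 .
\]
It is nonempty by \eqref{x}. On this interval $x$ increases, so \eqref{y} improves the last bound to $\|y\|\le2Mx^2$, provided $9M^2\delta^2\le1$. Then \eqref{x} gives
\[
x'=cx^2(1+O(x))\ge\tfrac12cx^2 .
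\]
Hence $T_\varepsilon$ is finite. The solution continues past $T_\varepsilon$, and the second and third inequalities remain strict there. It follows that $x(T_\varepsilon)=\delta$ and
\[
\rho(T_\varepsilon)=R+\delta P+O(\delta^2)\quad\mbox{in }X_0 .
\]
The polar and equatorial widths of this domain differ by $3\delta+O(\delta^2)$. Its boundary is therefore at Hausdorff distance at least $\delta/2$ from every sphere. Finally,
\[
\frac1\varepsilon-\frac1\delta=cT_\varepsilon+O\Big(\int_0^{T_\varepsilon}x\,dt\Big),\qquad\int_0^{T_\varepsilon}x\,dt\le\frac2c\log\frac\delta\varepsilon .
\]
This proves assertion (2). Since $\delta$ does not depend on $\varepsilon$, it also proves instability.
\end{proof}

\section{The proof of Theorem \ref{T3}}

We first describe radial solutions. Let $u_a$ solve $\Delta u_a=a^2f(u_a)$ in the unit ball, with boundary value $1$. A ball evolves through concentric balls, and its radius satisfies
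\[
a'=a\,\Psi(a),\qquad\Psi(a)=\int_0^1g(u_a(t))\,t^2dt .
\]

\begin{lemma}\label{rad}
Under {\rm(A1)} and {\rm(A2)}, the function $\Psi$ has a zero, and {\rm(A3)} holds if $g_0(\hs)\ge0$. Under {\rm(A1)--(A3)}, $\Psi>0$ on $(0,R)$ and $\Psi<0$ on $(R,\infty)$.
\end{lemma}

\begin{proof}
The function $\Psi$ is locally Lipschitz by Lemma \ref{lip}, and nonincreasing by the comparison principle. As $a\to0$, we have $u_a\to1$ uniformly, so $\Psi\to g(1)/3>0$. Comparison with $\hs+a^2f_0(\hs)|x-x_0|^2/6$ shows that $u_a(x_0)=\hs$ when $1-|x_0|>C/a$. Hence $\Psi\to-\nu/3$ as $a\to\infty$, and $\Psi$ has a zero.

If $g_0(\hs)\ge0$, then $g(u_a)$ is nonnegative outside the core and positive near the boundary. At a zero of $\Psi$ the core must therefore have positive volume. Finally, under (A3), Lemma \ref{spec} gives $R\Psi'(R)=a_0<0$, and the last assertion follows from monotonicity.
\end{proof}

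\begin{proof}[Proof of Theorem \ref{T3}]
(1) By Theorem \ref{T2} and translation invariance, $\mathcal B_\gamma$ contains a neighborhood of each ball of radius $R$. It is then open by Theorem \ref{T1}. It contains every ball by Lemma \ref{rad}.

(2) Work in the axisymmetric even subspace. We have $G(R)=0$ for all $\gamma$. At $\gamma^*$, the operator $L$ is Fredholm of index zero, with kernel spanned by $P$ and range $\ker\Pi_2$. Moreover, $(\partial_\gamma L)P=-4R^{-3}P$ is not in this range. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth branch of zeros
\[
\rho=R+\varepsilon P+O(\varepsilon^2),\qquad \gamma=\gamma^*+O(\varepsilon),\qquad \Pi_2\rho=\varepsilon P.
\]
Applying $\Pi_2$ to $G(\rho)=0$ and using Lemma \ref{quad}, we find
\[
-4R^{-3}(\gamma-\gamma^*)\varepsilon+c\,\varepsilon^2+O(\varepsilon^3)=0 .
\]
This is the stated expansion of $\gamma$.

For $\varepsilon\neq0$, the function $\rho$ is even and nonconstant, so $\Omega_\rho$ is not a ball. Being stationary, it is not in $\mathcal B_\gamma$. Since $c>0$, this gives $d(\gamma)\le C(\gamma-\gamma^*)$. The lower bound follows from \eqref{boot} with $\delta=\lambda/(4C_1)$, because $\lambda=2(\gamma-\gamma^*)/R^3$ near the threshold and $C_1$ stays bounded.

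(3) We use the rescaled equation \eqref{resc}, and denote by $\Phi_\epsilon(t)$ the flow it induces on radii of balls. After a translation, the Hele-Shaw flow of $\Omega_0$ converges to $B(0,r_0)$. Let $I_0$ be the closed interval with endpoints $r_0$ and $R$. Let $I\subset(0,\infty)$ be a compact interval containing $I_0$ in its interior.

By \eqref{M} and \eqref{curv} with scaling, $L_a=F'(a)$ has eigenvalues $-k\ell_k/(2a^3)$, and $L_a=a^{-3}L_1$. With $\Pi=\Pi_0+\Pi_1$, we can therefore fix $T$ such that
\[
\|e^{TL_a}-\Pi\|_{L(X_0)}\le\tfrac14\qquad\mbox{for all }a\in I.
\]

Consider an initial value $b(z,a)+v_0$ with $a\in I$ and $|z|,\epsilon,\|v_0\|\le\delta$. For small $\delta$, continuous dependence and compactness show that the solution exists on $[0,T]$ and stays close to the constant $a$. The function $b(z,\Phi_\epsilon(t)a)$ is an exact solution. By Lemma \ref{lip} and the smoothness of $F$, the difference $v=\rho-b(z,\Phi_\epsilon(t)a)$ satisfies
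\[
v'=L_av+N,\qquad\|N\|_X\le C\big(|z|+\epsilon+\|v\|\big)\|v\| .
\]
Hence \eqref{MR} gives $\sup_{[0,T]}\|v\|\le C\|v_0\|$ and
\[
\|v(T)-\Pi v_0\|\le\big(\tfrac14+C\delta\big)\|v_0\|.
\]
At $z=0$ we have $\partial_ab=1$ and $\partial_zb=\omega$. So $\Pi v_0$ can be absorbed into the center and the radius, with an error $O(\delta\|v_0\|)$. For $\delta$ small and independent of $\epsilon$, we obtain $\rho(T)=b(\hat z,\hat a)+\hat v$ with
\begin{equation}\label{it}
\|\hat v\|\le\tfrac12\|v_0\|,\qquad|\hat z-z|+|\hat a-\Phi_\epsilon(T)a|\le C\|v_0\| .
\end{equation}

Now fix a small $d>0$. The continuous dependence on $(\Omega_0,\epsilon)$ proved in Subsection 2.2 provides a time $t_0$, a neighborhood of $\Omega_0$, and $\epsilon_0\in(0,\min\{\delta,1/\gamma^*\})$ with the following property. For $\epsilon\le\epsilon_0$, every solution starting in this neighborhood satisfies $\|\rho(t_0)-r_0\|\le d$. Iterating \eqref{it} gives
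\[
\rho(t_0+jT)=b(z_j,r_j)+v_j,\qquad\|v_j\|\le2^{-j}d .
\]
By Lemma \ref{rad}, $\Phi_\epsilon$ moves radii toward $R$ without crossing it, so it does not increase the distance to $I_0$. Thus $|z_j|+\operatorname{dist}(r_j,I_0)\le2Cd$, and the iteration continues indefinitely if $d$ is small. The centers $z_j$ converge.

Fix $\epsilon\in(0,\epsilon_0]$. We have
\[
|r_{j+1}-R|\le|\Phi_\epsilon(T)r_j-R|+C2^{-j}d\le|r_j-R|+C2^{-j}d .
\]
So $|r_j-R|$ converges, and every limit point $a$ of $(r_j)$ satisfies $|\Phi_\epsilon(T)a-R|\ge|a-R|$. By Lemma \ref{rad}, this forces $a=R$. Hence $\rho(t_0+jT)$ converges to a ball of radius $R$. By (1), the solution enters $\mathcal B_\gamma$, and so its initial value belongs to $\mathcal B_\gamma$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} H. Brezis and W. Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} 25 (1973), 565--590.
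\bibitem{BC} H. Byrne and M. Chaplain, Growth of necrotic tumors in the presence and absence of inhibitors, \emph{Math. Biosci.} 135 (1996), 187--216.
\bibitem{CR} M. Crandall and P. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.
\bibitem{Cui06} S. Cui, Formation of necrotic cores in the growth of tumors: analytic results, \emph{Acta Math. Sci. Ser. B} 26 (2006), 781--796.
\bibitem{Cui} S. Cui, Analysis of a free boundary problem modeling the growth of necrotic tumors, arXiv:1902.04066.
\bibitem{CE} S. Cui and J. Escher, Asymptotic behaviour of solutions of a multidimensional moving boundary problem modeling tumor growth, \emph{Comm. Partial Differential Equations} 33 (2008), 636--655.
\bibitem{CF} S. Cui and A. Friedman, Analysis of a mathematical model of the growth of necrotic tumors, \emph{J. Math. Anal. Appl.} 255 (2001), 636--677.
\bibitem{DG} G. Da Prato and P. Grisvard, Equations d'\'evolution abstraites non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura Appl.} 120 (1979), 329--396.
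\bibitem{ES} J. Escher and G. Simonett, Classical solutions for Hele-Shaw models with surface tension, \emph{Adv. Differential Equations} 2 (1997), 619--642.
\bibitem{FH} A. Friedman and B. Hu, Stability and instability of Liapunov-Schmidt and Hopf bifurcation for a free boundary problem arising in a tumor model, \emph{Trans. Amer. Math. Soc.} 360 (2008), 5291--5342.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Gr} H. Greenspan, Models for the growth of a solid tumor by diffusion, \emph{Stud. Appl. Math.} 51 (1972), 317--340.
\bibitem{Hao} W. Hao, J. Hauenstein, B. Hu, Y. Liu, A. Sommese and Y.-T. Zhang, Bifurcation for a free boundary problem modeling the growth of a tumor with a necrotic core, \emph{Nonlinear Anal. Real World Appl.} 13 (2012), 694--709.
\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 4 (1977), 373--391.
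\bibitem{KRS} H. Koch, A. R\"uland and W. Shi, The variable coefficient thin obstacle problem: higher regularity, arXiv:1605.02002.
\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, \emph{J. Differential Equations} 246 (2009), 3902--3931.
\bibitem{Ri} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, \emph{J. Fluid Mech.} 56 (1972), 609--618.
\bibitem{SHW} H. Song, B. Hu and Z. Wang, Stationary solutions of a free boundary problem modeling the growth of vascular tumors with a necrotic core, arXiv:1909.08781.
\bibitem{Wu} J. Wu, Asymptotic behavior of a free boundary problem for the growth of multi-layer tumors in necrotic phase, arXiv:1802.03112.
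\bibitem{WXZ} J. Wu, H. Xu and Y. Zhuang, Analysis of a nonlinear free boundary problem modeling the radial growth of two-layer tumors, arXiv:2501.04212.
\bibitem{ZS} X. E. Zhao and J. Shi, On determination of the bifurcation type for a free boundary problem modeling tumor growth, arXiv:2502.15065.
\end{thebibliography}

\end{document}
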